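\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\gp}[2]{(#1\,|\,#2)}

\title[Entropy and drift without Ancona inequalities]{Entropy and drift for Gibbs measures without Ancona inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman and Tiozzo proved a Guivarc'h inequality for Gibbs measures, and showed that it is an equality exactly when the hitting measure and the Gibbs density are equivalent, or when the Green metric agrees with a weighted distance up to a bounded error. We give a short proof of their theorem. It uses no Ancona inequalities, Martin boundary, deviation estimates, differentiation of measures or double ergodicity, and it does not need the action to be geometrically finite.
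\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finitely generated, non-elementary, discrete group of isometries of a proper $CAT(-1)$ space $X$, and fix $o\in X$. There are two standard ways to produce a measure on $\partial X$.
\begin{itemize}
\item A $\Gamma$-invariant potential $F:T^1X\to\mathbb R$ of finite pressure $v_F$ gives a \emph{Gibbs density} $\kappa_F$ (see \cite{PPS}, \cite{BPP} and Section \ref{S:gibbs}). For $F=0$ this is a Patterson--Sullivan measure, and $v_F$ is the critical exponent.
\item A probability measure $\mu$ on $\Gamma$ gives a random walk $\omega_n=g_1\cdots g_n$, and the law $\nu$ of the limit of $\omega_no$ is the \emph{hitting measure}. We always assume that $\mu$ is \emph{generating}: its support generates $\Gamma$ as a semigroup.
\end{itemize}
Write $d_F(x,y)$ for the integral of $F$ along the geodesic from $x$ to $y$. The two constructions are compared by means of:
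\begin{enumerate}
\item the \emph{entropy} $h_\mu:=\lim_n-\frac1n\sum_g\mu^{*n}(g)\log\mu^{*n}(g)$;
\item the \emph{drifts} $\ell_\mu:=\lim_n\frac1nd(o,\omega_no)$ and $\ell_{F,\mu}:=\lim_n\frac1nd_F(o,\omega_no)$;
\item the \emph{Green metric} $d_G:=-\log G$, where $G(x,y):=\sum_{n\ge0}\mu^{*n}(x^{-1}y)$.
\end{enumerate}
Let $\|\cdot\|$ be a word length on $\Gamma$. The measure $\mu$ has \emph{finite first moment} if $\sum\|g\|\mu(g)<\infty$, and \emph{finite superexponential moment} if $\sum c^{\|g\|}\mu(g)<\infty$ for every $c>1$.

The purpose of this note is to give a short proof of the following theorem. For geometrically finite $\Gamma$ it is due to Gekhtman and Tiozzo \cite[Theorems 1.1, 4.1 and 6.9]{GT}. Its first assertion extends the inequality of Guivarc'h \cite{Gui}.

\begin{theorem}\label{T:main}
Let $F$ be a potential with the (HC) property, for instance a H\"older potential on a manifold of pinched negative curvature, and let $\kappa_F$ be a Gibbs density. Let $\mu$ have finite superexponential moment. Then $\ell_{F,\mu}$ exists and is constant almost surely, and
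\[
h_\mu\le \ell_\mu v_F-\ell_{F,\mu}.
\]
Furthermore, the following are equivalent:
\begin{enumerate}
\item $h_\mu=\ell_\mu v_F-\ell_{F,\mu}$;
\item $\nu$ and $\kappa_F$ are equivalent;
\item $\nu$ and $\kappa_F$ are equivalent, and $d\nu/d\kappa_F$ is bounded away from $0$ and $\infty$;
\item for every choice of $o$, \ $\sup_{g\in\Gamma}|d_G(e,g)-v_Fd(o,go)+d_F(o,go)|<\infty$.
\end{enumerate}
If these conditions fail, then $\nu$ and $\kappa_F$ are mutually singular. For $F=0$, all of this holds in any proper geodesic Gromov hyperbolic space, for any quasiconformal measure whose dimension is the critical exponent.
\end{theorem}

The proof shows that a finite first moment is enough for the inequality and for the equivalence of (1) and (2); see Theorem \ref{T:general}. We also recover \cite[Corollary 1.2]{GT}, again without geometric finiteness.

\begin{corollary}\label{C:singular}
In the setting of Theorem \ref{T:main}, $\nu$ and $\kappa_F$ are mutually singular unless $\Gamma$ is convex cocompact.
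\end{corollary}

For hyperbolic groups and $F=0$, results of this kind go back to Blach\`ere--Ha\"issinsky--Mathieu \cite{BHM11}, with further versions by Tanaka \cite{Tan} and Gou\"ezel--Math\'eus--Maucourant \cite{GMM}. Dussaule--Gekhtman \cite{DG} treat word metrics on relatively hyperbolic groups. For $F=0$, Kim--Zimmer \cite{KZ} derive the equivalence of (2), (3) and (4) from a general boundary rigidity theorem, whenever $\Gamma$ is relatively hyperbolic as an abstract group. The implication from (2) to (4) is an input to the proof by Kosenko--Tiozzo \cite{KT} of the singularity conjecture for cocompact Fuchsian groups, which B\'enard \cite{Ben} proved independently by other means.

These rigidity theorems all concern groups for which \emph{Ancona inequalities} are available, that is, for which $G$ is known beforehand to be coarsely multiplicative along geodesics \cite{Anc}, \cite{Gou15}, \cite{GGPY}. The proof in \cite{GT} starts from these inequalities and from the Martin boundary. It then uses a differentiation theorem for Vitali relations, exponential deviation estimates, and the ergodicity of two invariant measures on pairs of boundary points.

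\medskip
We work directly with the function $\psi(g)=d_G(e,g)-v_Fd(o,go)+d_F(o,go)$. Suppose that (1) holds.
\begin{itemize}
\item By counting and subadditivity, $\psi(\omega_n)$ is bounded with definite probability for infinitely many $n$ (Proposition \ref{P:tight}).
\item Planting a fixed element $g$ at a random time barely changes the law of a long walk. So \emph{every} $g$ is the middle of an aligned product $agb$ with $\psi(a)$, $\psi(b)$ bounded above and $\psi(agb)$ bounded (Proposition \ref{P:plant}). The triangle inequality for $d_G$ now bounds $\psi$ from below.
\item This is an upper bound for $G$. It is strong enough for a single summation over a barrier to show that an upper bound for $\psi(agb)$ passes to $\psi(g)$ (Proposition \ref{P:barrier}).
\end{itemize}
The statements about measures come from the same bounds. Besides the theorems of Birkhoff, Kac and Kingman, the argument uses two general facts on random walks, stated in Section \ref{S:walks}.

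Several ingredients are borrowed. The idea of playing an averaged bound for $e^{\psi(\omega_n)}$ against subadditivity comes from \cite{BHM11} and \cite{GT}. Lemma \ref{L:shadow} is Sullivan's shadow lemma \cite{Sul}, \cite{Coo}, with its usual proof. Our good times are a soft relative of the pivotal times of \cite{Gou22}, defined on bilateral paths as in \cite{Kai}. Planting a pattern is a familiar change of measure in probability. Cutting paths along barriers is standard in proofs of Ancona inequalities \cite{Gou15}, and a single barrier is used for a different purpose in \cite{KT} and \cite{Bog}.

\section{Background}

\subsection{Notation}
Until Section \ref{S:gibbs}, $X$ is any proper geodesic Gromov hyperbolic space, and $\mu$ is only assumed to have finite first moment. We write $f\lesssim f'$ for $f\le Cf'$, and $f\asymp f'$ if also $f'\lesssim f$. Implied constants may depend on the fixed data and on the parameters $r$, $K$ below, but never on group elements or times.

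Put $|g|:=d(o,go)$, so that $|g|\lesssim\|g\|$. Let $\gp xy$ be the Gromov product at $o$, extended to $\partial X$ by taking lower limits. Inside a Gromov product, $g$ stands for $go$. Fix $\delta$ such that
\begin{equation}\label{E:hyp}
\gp xz\ge\min\{\gp xy,\gp yz\}-\delta\qquad(x,y,z\in X\cup\partial X).
\end{equation}
The \emph{shadow} of $g$ is $\Sh_r(g):=\{g\eta:\eta\in\partial X,\ \gp{g^{-1}}\eta\le r\}$. Since $\gp g{gy}+\gp{g^{-1}}y=|g|$ for $y\in X$, we have
\begin{equation}\label{E:small}
\gp g\xi\ge|g|-r-\delta\qquad(\xi\in\Sh_r(g)).
\end{equation}
In particular the diameter of $\{go\}\cup\Sh_r(g)$ in the compact metrizable space $X\cup\partial X$ tends to $0$ as $|g|\to\infty$.

\subsection{Conformal measures and shadows}

\begin{definition}
A function $D:\Gamma\to\mathbb R$ is \emph{coarsely additive} if for every $r$ there is $C_r$ such that
\[
\gp{g^{-1}}h\le r\quad\Longrightarrow\quad|D(gh)-D(g)-D(h)|\le C_r.
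\]
A $\Gamma$-quasi-invariant probability measure $\kappa$ on $\partial X$ is \emph{$D$-conformal} if, for every $r$, we have $dg\kappa/d\kappa\asymp e^{D(g)}$ almost everywhere on $\Sh_r(g)$.
\end{definition}

For instance $|\cdot|$ is coarsely additive. The example to keep in mind is $D(g)=v_F|g|-d_F(o,go)$ with $\kappa=\kappa_F$. From now on we fix a coarsely additive $D$ and a $D$-conformal $\kappa$. Since $\gp xs\le|s|$, multiplying by a generator on either side changes $D$ by a bounded amount. Hence there is $L$ with
\begin{equation}\label{E:lip}
|D(gs)-D(g)|\le L\|s\|,\qquad|D(sg)-D(g)|\le L\|s\|\qquad(g,s\in\Gamma).
\end{equation}

\begin{lemma}\label{L:shadow}
Let $r$ be large enough.
\begin{enumerate}[a)]
\item We have $\kappa(\Sh_r(g))\asymp e^{-D(g)}$.
\item Let $D'$ be coarsely additive, with $D'(g)\to+\infty$ as $|g|\to\infty$. Then the shadows $\Sh_r(g)$ with $k\le D'(g)<k+1$ have multiplicity bounded independently of $k$. Consequently $\sum_{k\le D'(g)<k+1}e^{-D(g)}\lesssim1$.
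\end{enumerate}
\end{lemma}

\begin{proof}
a) By conformality, $\kappa(\Sh_r(g))\asymp e^{-D(g)}\kappa\{\eta:\gp{g^{-1}}\eta\le r\}$. As $\Gamma$ is non-elementary, the support of $\kappa$ contains two distinct points. Take neighborhoods $U_1,U_2$ of them with disjoint closures, and $r$ so large that $\gp{\eta_1}{\eta_2}\le r-\delta$ on $U_1\times U_2$. By \eqref{E:hyp}, the set $\{\eta:\gp{g^{-1}}\eta\le r\}$ contains $U_1$ or $U_2$, so its measure is bounded below.

b) Suppose that two of these shadows, $\Sh_r(g)$ and $\Sh_r(h)$, meet, and that $|g|\le|h|$. By \eqref{E:hyp} and \eqref{E:small}, $\gp{g^{-1}}{g^{-1}h}=|g|-\gp gh\le r+2\delta$. So $D'(g^{-1}h)=D'(h)-D'(g)+O(1)=O(1)$, and $g^{-1}h$ lies in a fixed finite set. This bounds the multiplicity, and the last claim follows from a).
\end{proof}

\subsection{Random walks and the Green metric}\label{S:walks}
Let $(g_n)_{n\in\mathbb Z}$ be independent with law $\mu$. Define $\omega_n$ for $n\in\mathbb Z$ by $\omega_0=e$ and $\omega_n=\omega_{n-1}g_n$. Let $P$ be the law of this bilateral path and $E$ the expectation. The shift $T$, given by $(T\omega)_n=\omega_1^{-1}\omega_{n+1}$, preserves $P$ and is ergodic. We use the following two results.
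\begin{itemize}
\item For a generating measure on a non-elementary group, $\omega_no$ converges almost surely to a point $\omega_\infty\in\partial X$, and the law $\nu$ of this point has no atoms \cite[Theorem 1.1]{MT}. In particular the walk is transient. The same applies to the reflected walk $(\omega_{-n})_{n\ge0}$, whose limit we call $\omega_{-\infty}$.
\item For a transient walk of finite entropy on any countable group, $d_G(e,\omega_n)/n\to h_\mu$ almost surely \cite[Theorem 1.1]{BHM08}. A finite first moment implies finite entropy.
\end{itemize}
The walk started at $x$ visits $y$ with probability $G(x,y)/G(e,e)>0$. The strong Markov property therefore gives
\begin{equation}\label{E:markov}
G(x,y)G(y,z)\le G(e,e)\,G(x,z),\qquad G(e,g)\,g\nu\le G(e,e)\,\nu.
\end{equation}
Define
\[
\psi(g):=d_G(e,g)-D(g).
\]
By \eqref{E:lip} and \eqref{E:markov}, we have $|\psi(g)|\lesssim1+\|g\|$ and, after enlarging $C_r$,
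\begin{equation}\label{E:sub}
\gp{g^{-1}}h\le r\quad\Longrightarrow\quad\psi(gh)\le\psi(g)+\psi(h)+C_r.
\end{equation}

\begin{lemma}\label{L:align}
Almost surely $\sup_{i,j\ge0}\gp{\omega_{-i}}{\omega_j}<\infty$. Moreover, for each $\epsilon>0$ there is $r$ such that $P(\gp x{\omega_n}>r)\le\epsilon$ for all $x\in\Gamma$ and $n\in\mathbb Z$.
\end{lemma}

\begin{proof}
The points $\omega_{\pm\infty}$ are independent with non-atomic laws, hence almost surely distinct. This gives the first claim. If the second fails, there are $x_k,n_k$ with $P(\gp{x_k}{\omega_{n_k}}>k)>\epsilon$. Passing to a subsequence, we may assume that $x_ko\to\zeta\in\partial X$. With probability at least $\epsilon$, infinitely many of these events occur, and then $\zeta\in\{\omega_\infty,\omega_{-\infty}\}$. This contradicts the absence of atoms.
\end{proof}

\section{Entropy and drift for coarsely additive functions}

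Theorem \ref{T:main} is a special case of the following statement, whose proof takes up this section and the next.

\begin{theorem}\label{T:general}
Let $\mu$ have finite first moment. Then $D(\omega_n)/n$ converges almost surely to a constant $\ell_D$, we have $h_\mu\le\ell_D$, and the following are equivalent:
\begin{enumerate}[(a)]
\item $h_\mu=\ell_D$;
\item $\psi$ is bounded below;
\item $\nu$ and $\kappa$ are equivalent, and $\nu\lesssim\kappa$;
\item $\nu$ and $\kappa$ are not mutually singular.
\end{enumerate}
If these conditions hold and $\mu$ has finite superexponential moment, then $\psi$ is bounded and $\nu\asymp\kappa$.
\end{theorem}

\subsection{Good times and existence of the drift}
By Lemma \ref{L:align}, we can fix $r_0$ such that
\[
A:=\{\omega:\gp{\omega_{-i}}{\omega_j}\le r_0\text{ for all }i,j\ge0\}
\]
has positive probability. Call $n$ a \emph{good time} if $T^n\omega\in A$. Let $\tau_1<\tau_2<\cdots$ be the positive good times, and put $\gamma_k:=\omega_{\tau_k}$.

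The first return map $T_A$ preserves $P_A:=P(\,\cdot\mid A)$ and is ergodic. Almost surely $\tau_k/k\to1/P(A)$. By Kac's formula, $E_A\tau_k=k/P(A)$ and $Y:=\sum_{i=1}^{\tau_1}\|g_i\|$ is $P_A$-integrable, so $E_A\|\gamma_k\|\lesssim k$. On $A$ we have $\gamma_{k+m}=\gamma_k\cdot(\gamma_m\circ T_A^k)$, and $\gp{\gamma_k^{-1}}{\gamma_m\circ T_A^k}\le r_0$ because $\tau_k$ is good. Thus
\begin{equation}\label{E:kingman}
D(\gamma_k)+C_{r_0}\ \text{ and }\ \psi(\gamma_k)+C_{r_0}\ \text{ are integrable subadditive processes over }T_A.
\end{equation}

By Kingman's theorem and \eqref{E:lip}, $D(\gamma_k)/\tau_k$ converges almost surely on $A$ to a finite constant $\ell_D$. For $\tau_k\le n<\tau_{k+1}$ we have $|D(\omega_n)-D(\gamma_k)|\le L\,Y\circ T_A^k=o(k)$. So $D(\omega_n)/n\to\ell_D$ almost surely on $A$. This event is $T$-invariant by \eqref{E:lip}, hence has probability $1$. In particular
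\begin{equation}\label{E:limit}
\psi(\omega_n)/n\to h_\mu-\ell_D\qquad\text{almost surely.}
\end{equation}

\subsection{The Guivarc'h inequality}
Since $Ge^\psi=e^{-D}$, Lemma \ref{L:shadow} b) with $D'=|\cdot|$ gives, for all $N\ge1$,
\[
E\sum_{n\ge0}e^{\psi(\omega_n)-|\omega_n|/N}=\sum_{g\in\Gamma}e^{-D(g)-|g|/N}\lesssim\sum_{k\ge0}e^{-k/N}\lesssim N.
\]
Write $\psi^+=\max(\psi,0)$, and note that $\psi^+(g)\le e^{\psi(g)-|g|/N}+|g|/N$. We have $E|\omega_n|\lesssim n$ and $E_A|\gamma_k|\lesssim k$, and $(\gamma_k)$ is a subsequence of $(\omega_n)$. Therefore
\begin{equation}\label{E:upper}
\sum_{n=0}^NE\,\psi^+(\omega_n)\lesssim N,\qquad\sum_{k=1}^NE_A\,\psi^+(\gamma_k)\lesssim N.
\end{equation}

\begin{proposition}\label{P:tight}
We have $h_\mu\le\ell_D$. In case of equality, there are $K_0$ and $p>0$ such that $P(|\psi(\omega_n)|\le K_0)>p$ for infinitely many $n$.
\end{proposition}

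\begin{proof}
If $h_\mu>\ell_D$, then $E\psi^+(\omega_n)\to\infty$ by \eqref{E:limit} and Fatou's lemma. This contradicts \eqref{E:upper}.

Suppose that $h_\mu=\ell_D$. By \eqref{E:kingman}, \eqref{E:limit} and Kingman's theorem,
\[
\inf_k\tfrac1k\big(E_A\psi(\gamma_k)+C_{r_0}\big)=\lim_k\tfrac1k\psi(\gamma_k)=0,
\]
so $E_A\psi(\gamma_k)\ge-C_{r_0}$ for every $k$. With \eqref{E:upper}, this yields $\sum_{k=1}^NE_A|\psi(\gamma_k)|\lesssim N$. By Markov's inequality there are $K_0$ and an integer $M$ such that, for all $N$,
\[
\sum_{k=1}^NP_A(|\psi(\gamma_k)|>K_0)\le\frac N4,\qquad P_A(\tau_N>MN)\le\frac14.
\]
Hence $\sum_{n=1}^{MN}P(|\psi(\omega_n)|\le K_0)\ge P(A)N/2$, and any $p<P(A)/(2M)$ will do.
\end{proof}

\subsection{Planting a group element}

\begin{proposition}\label{P:plant}
Suppose that $h_\mu=\ell_D$. Then there are $r$ and $K$ such that for every $g\in\Gamma$ one can find $a,b\in\Gamma$ with
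\[
\gp{g^{-1}}b\le r,\qquad\gp{a^{-1}}{gb}\le r,\qquad\psi(a)\le K,\qquad\psi(b)\le K,\qquad|\psi(agb)|\le K.
\]
In particular, $\psi$ is bounded below.
\end{proposition}

\begin{proof}
Take $K_0,p$ from Proposition \ref{P:tight}. Write $g=s_1\cdots s_m$, with $m\ge1$ and each $s_j$ in the support of $\mu$. Let $W_i$ be the event $\{g_{i+1}=s_1,\dots,g_{i+m}=s_m\}$, whose probability $q>0$ does not depend on $i$. The probability measure
\[
Q_n:=\frac1{n-m+1}\sum_{i=0}^{n-m}P(\,\cdot\mid W_i)\qquad\text{has density}\qquad\frac{dQ_n}{dP}=\frac1{q(n-m+1)}\sum_{i=0}^{n-m}\mathbf 1_{W_i}.
\]
This density tends to $1$ in $L^1(P)$ by the ergodic theorem. So we can fix $n$, depending on $g$, with $Q_n(|\psi(\omega_n)|\le K_0)>p$.

Under $Q_n$, the element $\omega_n$ has the law of $agb$, where one first picks $i$ uniformly in $\{0,\dots,n-m\}$ and then picks $a$, $b$ independently with laws $\mu^{*i}$, $\mu^{*(n-m-i)}$. By \eqref{E:upper} with $N=n-m+1$, the expectations of $\psi^+(a)$ and $\psi^+(b)$ are bounded independently of $g$ and $n$. So for some $K\ge K_0$ independent of $g$, each of the events $\psi(a)>K$ and $\psi(b)>K$ has probability at most $p/4$.

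Take $r$ from Lemma \ref{L:align} with $\epsilon=p/4$. Conditioning on $i$ shows that $\gp{g^{-1}}b>r$ has probability at most $p/4$. The same holds for $\gp{a^{-1}}{gb}>r$: given $i$ and $b$, the element $a^{-1}$ has the law of $\omega_{-i}$. These four events cannot cover the event $|\psi(agb)|\le K_0$, so the required $a,b$ exist.

Finally, two applications of \eqref{E:sub} give $-K\le\psi(agb)\le\psi(g)+2K+2C_r$.
\end{proof}

\section{Comparison of measures and comparison of metrics}

\subsection{The measures}

\begin{proposition}\label{P:ac}
If $\psi$ is bounded below, then $\nu\lesssim\kappa$ and the two measures are equivalent.
\end{proposition}

\begin{proof}
Let $\varphi\ge0$ be continuous on $X\cup\partial X$. Almost surely,
\[
\liminf_N\frac1N\sum_{n=1}^N\varphi(\omega_no)\,e^{-|\omega_n|/N}\ge e^{-\ell_\mu}\varphi(\omega_\infty).
\]
By hypothesis and Lemma \ref{L:shadow} a), $G(e,g)\lesssim e^{-D(g)}\lesssim\kappa(\Sh_r(g))$ for a large $r$. Fatou's lemma gives
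\[
\int\varphi\,d\nu\lesssim\liminf_N\frac1N\sum_{k\ge0}e^{-k/N}\sum_{k\le|g|<k+1}\varphi(go)\,\kappa(\Sh_r(g)).
\]
The shadows in the inner sum have bounded multiplicity, and the oscillation of $\varphi$ on $\{go\}\cup\Sh_r(g)$ tends to $0$. So the inner sum is $\lesssim\int\varphi\,d\kappa+o(1)$ as $k\to\infty$. All implied constants are independent of $\varphi$, whence $\nu\lesssim\kappa$.

Now let $\nu(Z)=0$. Then $\nu(\Gamma Z)=0$ by \eqref{E:markov}. If $\kappa(\Gamma Z)$ were positive, the normalized restriction $\kappa'$ of $\kappa$ to $\Gamma Z$ would be $D$-conformal. The first part would then give $\nu\lesssim\kappa'$, which is absurd. So $\kappa(Z)=0$.
\end{proof}

\begin{proposition}\label{P:density}
If $\nu$ and $\kappa$ are not mutually singular, then $h_\mu=\ell_D$. If moreover $\psi$ is bounded above, then $d\nu/d\kappa\gtrsim1$ holds $\nu$-almost everywhere.
\end{proposition}

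\begin{proof}
If $\kappa(Z)=0$, then $\kappa(\Gamma Z)=0$. The event $\{\omega_\infty\in\Gamma Z\}$ is $T$-invariant and, by hypothesis, does not have probability $1$. So it has probability $0$. Thus $\nu=f\kappa$ for some $f$, and $0<f(\omega_\infty)<\infty$ almost surely. By \eqref{E:markov} and conformality, for almost every $\xi\in\Sh_{r_0}(g)$,
\[
f(\xi)\gtrsim G(e,g)\,f(g^{-1}\xi)\,\frac{dg\kappa}{d\kappa}(\xi)\asymp e^{-\psi(g)}f(g^{-1}\xi).
\]
Choose $t>0$ such that $A\cap\{f(\omega_\infty)\ge t\}$ has positive probability. Almost surely, $T^n\omega$ lies in this set for infinitely many $n>0$. For such $n$ we have $\omega_\infty\in\Sh_{r_0}(\omega_n)$ and $f(\omega_n^{-1}\omega_\infty)\ge t$, so
\[
f(\omega_\infty)\gtrsim t\,e^{-\psi(\omega_n)}.
\]
This proves the second claim. It also shows that $\psi(\omega_n)$ does not tend to $-\infty$, so $h_\mu\ge\ell_D$ by \eqref{E:limit}. Proposition \ref{P:tight} gives the reverse inequality.
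\end{proof}

\subsection{The metrics}
The next proposition takes the place of the Ancona inequalities. It is the only step in the proof of Theorem \ref{T:general} that needs more than a first moment.

\begin{proposition}\label{P:barrier}
Suppose that $\mu$ has finite superexponential moment and that $\psi$ is bounded below. For all $r$ and $K$ there is $K'$ such that
\[
\gp{g^{-1}}h\le r\ \text{ and }\ \psi(gh)\le K\quad\Longrightarrow\quad\psi(g)\le K'\ \text{ and }\ \psi(h)\le K'.
\]
\end{proposition}

\begin{proof}
By Proposition \ref{P:ac}, $\kappa$ has no atoms. Since shadows shrink, Lemma \ref{L:shadow} a) shows that $D(x)\to+\infty$ as $|x|\to\infty$. So Lemma \ref{L:shadow} b) applies with $D'=D$, and gives $\sum_xe^{-2D(x)}<\infty$. By the Cauchy--Schwarz inequality and the moment assumption,
\[
w(x,s):=e^{-D(x)-D(x^{-1})}\,\mu(s)\,e^{3L\|s\|}\quad\text{is summable over }\Gamma\times\Gamma.
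\]

Let $g,h$ be as in the statement. It suffices to prove that
\begin{equation}\label{E:mult}
G(e,gh)\lesssim G(e,g)\,G(e,h).
\end{equation}
Indeed, this gives $\psi(g)+\psi(h)\le K+O(1)$, and both terms are bounded below.

Consider the set $H:=\{y\in\Gamma:\gp{g^{-1}}y\le r+\delta\}$, which contains $h$. If $g^{-1}\in H$, then $|g|\le r+\delta$, so $g$ lies in a fixed finite set and \eqref{E:mult} follows from \eqref{E:markov}. Otherwise every path from $g^{-1}$ to $h$ has a step entering $H$, so
\begin{equation}\label{E:cut}
G(e,gh)=G(g^{-1},h)\le\sum_{(x,s):\ x\notin H,\ xs\in H}G(g^{-1},x)\,\mu(s)\,G(xs,h).
\end{equation}
For such a pair we have $\gp{g^{-1}}{xs}\le r+\delta$. We also have $\gp xh\le r+\delta$, by \eqref{E:hyp}, because $\gp{g^{-1}}x>r+\delta$ and $\gp{g^{-1}}h\le r$. Coarse additivity and \eqref{E:lip} then give
\begin{align*}
D(gx)&\ge D(g)+D(x)-2L\|s\|-O(1),\\
D(s^{-1}x^{-1}h)&\ge D(x^{-1})+D(h)-L\|s\|-O(1).
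\end{align*}
Since $G(y,z)\lesssim e^{-D(y^{-1}z)}$ for all $y,z$, the term of index $(x,s)$ in \eqref{E:cut} is
\[
\lesssim e^{-D(g)-D(h)}\,w(x,s)\lesssim e^{-D(gh)}\,w(x,s)\le e^K\,G(e,gh)\,w(x,s).
\]
Hence there is a finite set $S\subset\Gamma\times\Gamma$, independent of $g$ and $h$, such that the terms outside $S$ add up to at most $\frac12G(e,gh)$. For $(x,s)\in S$, inequality \eqref{E:markov} gives $G(g^{-1},x)\lesssim G(g^{-1},e)=G(e,g)$ and $G(xs,h)\lesssim G(e,h)$. This proves \eqref{E:mult}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:general}]
The existence of $\ell_D$ and the inequality were established in the previous section. Propositions \ref{P:plant}, \ref{P:ac} and \ref{P:density} give (a)$\Rightarrow$(b), (b)$\Rightarrow$(c) and (d)$\Rightarrow$(a), and (c)$\Rightarrow$(d) is trivial.

Assume these conditions and a finite superexponential moment. Given $g$, take $a,b$ from Proposition \ref{P:plant}. Proposition \ref{P:barrier}, applied to the pair $(a,gb)$, bounds $\psi(gb)$ from above. Applied next to the pair $(g,b)$, it bounds $\psi(g)$ from above. The bounds do not depend on $g$, so $\psi$ is bounded. Finally $\nu\asymp\kappa$, by (c) and Proposition \ref{P:density}.
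\end{proof}

\section{Gibbs measures}\label{S:gibbs}

Let now $X$ be $CAT(-1)$, with the conventions of \cite{BPP} and \cite[Section 6]{GT}. The function $d_F$ is $\Gamma$-invariant and additive along geodesics. The \emph{(HC) property} of $F$ consists of two conditions.
\begin{enumerate}[(i)]
\item There are $c_1>0$ and $c_2\in(0,1)$ with the following property. Moving an endpoint $x$ of a geodesic segment by a distance $t\le1$ changes the integral of $F$ by at most $(c_1+m)t^{c_2}$, where $m$ is the supremum of $|F|$ over the ball $B(x,t)$.
\item For every $\epsilon>0$, the supremum of $|F|$ over $B(o,R)$ is $O(e^{\epsilon R})$.
\end{enumerate}
H\"older potentials on manifolds of pinched negative curvature have this property \cite[Chapter 3]{BPP}. The pressure $v_F$ is the exponential growth rate of $\sum_{n-1\le|g|\le n}e^{d_F(o,go)}$. Put $\Delta:=v_Fd-d_F$. A \emph{Gibbs density} is a quasi-invariant probability measure $\kappa_F$ on $\partial X$ such that
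\[
\log\frac{dg\kappa_F}{d\kappa_F}(\xi)=\lim_{z\to\xi}\big(\Delta(o,z)-\Delta(go,z)\big).
\]

\subsection{Proof of Theorem \ref{T:main}}
Moving an endpoint in steps of length at most $1$, we get from (i) and (ii) that, for each $R$,
\begin{equation}\label{E:move}
\sup_{y\in B(o,R),\ z\in X}\big(|\Delta(y,z)-\Delta(o,z)|+|\Delta(z,y)-\Delta(z,o)|\big)<\infty.
\end{equation}
If $\gp xz\le r$, then $[x,z]$ contains a point $y$ with $d(o,y)\le r+O(1)$, and $\Delta(x,z)=\Delta(x,y)+\Delta(y,z)$. Therefore
\begin{equation}\label{E:add}
\Delta(x,z)=\Delta(x,o)+\Delta(o,z)+O_r(1).
\end{equation}
Set $D(g):=\Delta(o,go)$. Taking $x=g^{-1}o$ and $z=ho$ in \eqref{E:add} shows that $D$ is coarsely additive. If $\gp{g^{-1}}\eta\le r$, then letting $z\to\eta$ instead gives
\[
\log\frac{dg\kappa_F}{d\kappa_F}(g\eta)=\lim_{z\to\eta}\big(\Delta(g^{-1}o,z)-\Delta(o,z)\big)=D(g)+O_r(1).
\]
So $\kappa_F$ is $D$-conformal.

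When $F=0$ and $X$ is only Gromov hyperbolic, a quasiconformal measure of dimension $v_F$ satisfies by definition the equation of a Gibbs density up to a bounded error, with a lower limit in place of the limit. The same computation shows that it is $D$-conformal for $D=v_F|\cdot|$.

We now apply Theorem \ref{T:general}. It shows that $\ell_{F,\mu}=\ell_\mu v_F-\ell_D$ exists, and it gives the inequality. Condition (1) is (a). By \eqref{E:move} and invariance, changing $o$ changes $D$ by a bounded amount, so (4) says that $\psi$ is bounded. Hence (1) implies (3) and (4). Conversely, (3)$\Rightarrow$(2)$\Rightarrow$(d)$\Rightarrow$(1) and (4)$\Rightarrow$(b)$\Rightarrow$(1). If the conditions fail, then so does (d). \qed

\subsection{Distortion and singularity of the hitting measure}
What follows is not needed for Theorem \ref{T:main}. It combines two classical arguments: exponential decay of $G$, and the proof of the Morse lemma.

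\begin{proof}[Proof of Corollary \ref{C:singular}]
Replacing $\mu$ by $\frac12(\delta_e+\mu)$ doubles $G$ and preserves $\nu$, so we may assume that $\mu(e)>0$. Let $\check\mu$ be the reflected measure. Since $\Gamma$ is non-amenable, Kesten's theorem \cite{Kes} applied to $\check\mu*\mu$ shows that convolution by $\mu$ has norm $\rho<1$ on $\ell^2(\Gamma)$. Thus $\mu^{*n}(g)\le\rho^n$. We also have $\mu^{*n}(g)\le e^{-\|g\|}(Ee^{\|g_1\|})^n$. Taking a weighted geometric mean of these bounds and summing over $n$, we get $G(e,g)\lesssim e^{-\theta\|g\|}$ for some small $\theta>0$.

Suppose that $\nu$ and $\kappa_F$ are not mutually singular. By (4) and (ii), for every $\epsilon>0$,
\[
\theta\|g\|\le D(g)+O(1)=O_\epsilon(e^{\epsilon|g|}).
\]
Given $g$, let $y\in[o,go]$ be at maximal distance $R$ from $\Gamma o$; we may assume that $R\ge1$. Move from $y$ a distance $2R$ along $[o,go]$ in each direction, stopping early at an endpoint, to obtain points $y_\pm$. Join $y_\pm$ by a geodesic to a nearest orbit point $x_\pm o$. Since $d(x_-o,x_+o)\le6R$, a word geodesic from $x_-$ to $x_+$ gives a path in $X$ of length $O_\epsilon(e^{6\epsilon R})$ that stays within $O(1)$ of $\Gamma o$.

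Altogether we have a path from $y_-$ to $y_+$ of length $O_\epsilon(e^{6\epsilon R})$ that stays at distance at least $R-O(1)$ from $y$. In a hyperbolic space, a path of length $l\ge1$ passes within $O(1+\log l)$ of every point of a geodesic joining its endpoints \cite[Proposition III.H.1.6]{BH}. So $R\le O(\epsilon)R+O_\epsilon(1)$. Fixing $\epsilon$ small, we see that $R$ is bounded independently of $g$. Thus $\Gamma o$ is quasiconvex, that is, $\Gamma$ is convex cocompact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anc} A. Ancona, \emph{Positive harmonic functions and hyperbolicity}, in: Potential theory, surveys and problems, Lecture Notes in Math. 1344, Springer, 1988.

\bibitem{Ben} T. B\'enard, \emph{Proof of the singularity conjecture for discrete subgroups of $\mathrm{SL}_2(\mathbb R)$}, arXiv:2609.17506.

\bibitem{BHM08} S. Blach\`ere, P. Ha\"issinsky and P. Mathieu, \emph{Asymptotic entropy and Green speed for random walks on countable groups}, Ann. Probab. 36 (2008), 1134--1152.

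\bibitem{BHM11} S. Blach\`ere, P. Ha\"issinsky and P. Mathieu, \emph{Harmonic measures versus quasiconformal measures for hyperbolic groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011), 683--721.

\bibitem{Bog} N. Bogachev, \emph{Singularity of harmonic measures for hyperbolic lattices}, arXiv:2609.40357.

\bibitem{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{BPP} A. Broise-Alamichel, J. Parkkonen and F. Paulin, \emph{Equidistribution and counting under equilibrium states in negative curvature and trees}, Progr. Math. 329, Birkh\"auser, 2019.

\bibitem{Coo} M. Coornaert, \emph{Mesures de Patterson--Sullivan sur le bord d'un espace hyperbolique au sens de Gromov}, Pacific J. Math. 159 (1993), 241--270.

\bibitem{DG} M. Dussaule and I. Gekhtman, \emph{Entropy and drift for word metrics on relatively hyperbolic groups}, arXiv:1811.10849.

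\bibitem{GGPY} I. Gekhtman, V. Gerasimov, L. Potyagailo and W. Yang, \emph{Martin boundary covers Floyd boundary}, Invent. Math. 223 (2021), 759--809.

\bibitem{GT} I. Gekhtman and G. Tiozzo, \emph{Entropy and drift for Gibbs measures on geometrically finite manifolds}, Trans. Amer. Math. Soc. 373 (2020); arXiv:1904.01187. Numbering refers to the arXiv version.

\bibitem{Gou15} S. Gou\"ezel, \emph{Martin boundary of random walks with unbounded jumps in hyperbolic groups}, Ann. Probab. 43 (2015), 2374--2404.

\bibitem{Gou22} S. Gou\"ezel, \emph{Exponential bounds for random walks on hyperbolic spaces without moment conditions}, Tunis. J. Math. 4 (2022), 635--671.

\bibitem{GMM} S. Gou\"ezel, F. Math\'eus and F. Maucourant, \emph{Entropy and drift in word hyperbolic groups}, Invent. Math. 211 (2018), 1201--1255.

\bibitem{Gui} Y. Guivarc'h, \emph{Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire}, Ast\'erisque 74 (1980), 47--98.

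\bibitem{Kai} V. Kaimanovich, \emph{The Poisson formula for groups with hyperbolic properties}, Ann. of Math. 152 (2000), 659--692.

\bibitem{Kes} H. Kesten, \emph{Full Banach mean values on countable groups}, Math. Scand. 7 (1959), 146--156.

\bibitem{KZ} D. M. Kim and A. Zimmer, \emph{Rigidity for Patterson--Sullivan systems with applications to random walks and entropy rigidity}, arXiv:2505.16556.

\bibitem{KT} P. Kosenko and G. Tiozzo, \emph{Singularity of harmonic measure for finitely supported random walks}, arXiv:2609.19115.

\bibitem{MT} J. Maher and G. Tiozzo, \emph{Random walks on weakly hyperbolic groups}, J. Reine Angew. Math. 742 (2018), 187--239.

\bibitem{PPS} F. Paulin, M. Pollicott and B. Schapira, \emph{Equilibrium states in negative curvature}, Ast\'erisque 373 (2015).

\bibitem{Sul} D. Sullivan, \emph{The density at infinity of a discrete group of hyperbolic motions}, Publ. Math. IH\'ES 50 (1979), 171--202.

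\bibitem{Tan} R. Tanaka, \emph{Hausdorff spectrum of harmonic measure}, arXiv:1411.2312.

\end{thebibliography}

\end{document}
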